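# The Deformation Complex, the $X$ Complex, and Bivariant Cyclic Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclic complex of a homotopy Gerstenhaber algebra acts on the cyclic complex of its degree zero part. We prove that for the normalized deformation complex of any unital algebra $A$, with completed tensor powers, this action is an $A_\infty$ quasi-isomorphism onto the algebra of all continuous operators. The resulting ring of operations is therefore the bivariant periodic cyclic cohomology of $A$.

## 1 Introduction

Khalkhali [9, Theorem 8] defined a product on the periodic cyclic complex of a homotopy Gerstenhaber algebra $V$, together with an action on the periodic cyclic complex of $V_0$. When $V$ consists of the Hochschild cochains of an algebra $A$, one obtains operations on the cyclic homology of $A$. Our purpose is to determine which operations arise in this way and what ring they form.

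The answer is that, up to homotopy, every continuous operation arises exactly once. Let $A$ be any unital algebra over a field $k$ of any characteristic, and let $V$ be its algebra of normalized cochains. We show (Theorem 10 below) that the action induces ring isomorphisms
$$HP(V)\cong HP^*(A,A),\qquad HC^{-,II}(V)\cong HC^*(A,A),\qquad HH^{II}(V)\cong \operatorname{End}_k HH_*(A).$$
The first two targets are the bivariant theories of Cuntz–Quillen [4] and Jones–Kassel [8]. On the left, chains are totalized by direct products, as in [9]. When $\dim A=\infty$, the tensor powers of $V$ are completed for the topology of pointwise convergence. We also prove a version for any unital homomorphism $A\to E$.

The existence of operations is well understood. Nest and Tsygan [13] wrote down explicit pairings. Tamarkin and Tsygan [17, 18] extended them to $A_\infty$ structures on the usual negative cyclic complexes. Kontsevich and Soibelman [10] placed them in a two-colored operad, whose equivariant operations are studied by Chen [1]. These works construct actions, or classify the operations coming from an operad. They do not show that the action is an equivalence.

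The closest result I know is in [13]. For functions on a smooth affine variety in characteristic zero, it identifies the product-totalized Hochschild homology of the cochain algebra with the endomorphisms of differential forms. Theorem 10 requires no commutativity, smoothness, finiteness or assumption on the characteristic, and it includes the cyclic theories. There are two other precedents. The case $E=k$ is essentially Quillen's description of cyclic cohomology by algebra cochains [15]. For smooth and proper DG algebras, Shklyarov's duality [16] identifies $\operatorname{End}HH_*(A)$ with the Hochschild homology of the whole category of perfect bimodules.

Along the way we give a strictly associative model for the operations of any homotopy $G$ algebra. Under a natural finiteness condition, the induced $A_\infty$ structure converges on the complex of [9] and recovers the product defined there on homology. This confirms, for that complex and that product, the expectation stated after [9, Theorem 8].

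Section 2 fixes notation for bar constructions and their $X$ complexes. Section 3 constructs the operations from a strict Künneth product. Section 4 specializes to the deformation complex and proves the main theorem.

## 2 Homotopy Gerstenhaber algebras and the $X$ complex

The material of this section comes from [3, 5, 7, 9, 15]. Differentials have degree $+1$, the suspension $s$ has degree $-1$, and $u$ is a variable of degree $2$. Multigraded objects are totalized by the Koszul rule. The symbol $\pm$ denotes a sign depending only on the lengths and degrees involved.

Let $V=\bigoplus_{d\ge0}V_d$ be a DG algebra. Its bar construction $\mathbf BV$ is the tensor coalgebra $T^c(sV)$ with differential $\partial=b'+\delta$. A word $(v_1,\dots,v_\ell)$ has *length* $\ell$, *weight* $d=\sum|v_i|$ and degree $d-\ell$. The operator $b'$ lowers length by one, and $\delta$ raises weight by one.

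A *homotopy $G$ algebra* structure on $V$ is a DG bialgebra structure on $\mathbf BV$ whose product has the form
$$(x_1,\dots,x_m)\cup(y_1,\dots,y_n)=\sum\pm(y_1,\dots,x_1\{y_{i_1+1},\dots\},\dots,x_m\{y_{i_m+1},\dots\},\dots,y_n);\tag{1}$$
see [9, Lemmas 1 and 2]. If the factors have length and weight $(\ell,d)$ and $(\ell',d')$, each term has length and weight
$$(\ell+\ell'-j,\ d+d'-j),\qquad 0\le j\le\ell',\tag{2}$$
where $j$ letters have been placed inside braces.

Call $V$ *admissible* if $x\{y_1,\dots,y_n\}=0$ for $n>|x|$. This holds for the deformation complex, and for every homotopy $G$ algebra coming from an operad with multiplication. The condition is not stated in [9], but some finiteness is needed to multiply infinite sums: the length one part of $x\cup\sum_n\beta_n$ is $\sum_nx\{\beta_n\}$.

For admissible $V$ we also have $j\le d$ in (2). The words of positive weight then span a DG left ideal and coideal. Hence the quotient $\mathbf BV_0$ is a DG module coalgebra over $\mathbf BV$.

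A DG coalgebra $C$ gives a cocyclic complex $C^\natural:[n]\mapsto C^{\otimes n+1}$. For $i\le n$ the coface $d^i$ applies the coproduct $c\mapsto c'\otimes c''$ to the $i$-th factor, and
$$d^{n+1}(c_0\otimes\dots\otimes c_n)=\pm c_0''\otimes c_1\otimes\dots\otimes c_n\otimes c_0'.$$
We write $N$ for normalization, the intersection of the kernels of the codegeneracies. Thus $\Omega C=NC^\natural$ has $C\otimes\bar C^{\otimes n}$ in *form degree* $n$, where $\bar C$ is the kernel of the counit. It carries the operators $b$, $B$, $\partial$, of form degrees $1,-1,0$. All three preserve
$$X(C)=X^0\oplus X^1=C\oplus\ker(b:\Omega^1C\to\Omega^2C).$$

A *contraction* $(i,p,h)$ of a complex $(M,d)$ onto another complex consists of chain maps $i,p$ and a homotopy $h$ satisfying
$$pi=1,\qquad 1-ip=dh+hd,\qquad hi=0,\quad ph=0,\quad h^2=0.$$
The perturbation lemma [2] says the following. If $(d+t)^2=0$ and the series
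$$i_\infty=\sum(-ht)^ji,\qquad p_\infty=p\sum(-th)^j,\qquad h_\infty=\sum(-ht)^jh$$
are locally finite, or locally finite modulo each power of $u$, then they form a contraction of $(M,d+t)$. The differential of the smaller complex is changed by $pti_\infty$.

**Lemma 1.** *Let $C=T^cW$. The inclusion $i$ is part of a contraction $(i,p,h)$ of $(\Omega C,b)$ onto $(X(C),b)$ whose maps only permute and regroup letters. It has the following properties.*

*(a) The projection $\Omega^1C\to C\otimes W$ restricts to an isomorphism on $X^1$, and under this identification it is $p$.*

*(b) On $\Omega^2C$ we have $h(\alpha\otimes\beta\otimes\gamma)=\sum\pm\alpha'\otimes\alpha''\beta\gamma$ if $\beta$ is a letter, and $0$ otherwise.*

*Proof.* In each length, the assertions are identities between matrices of permutations. We may therefore take $W$ finite dimensional and ungraded, and prove the transposed identities for the tensor algebra $T$ on $Y=W^*$.

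For $n\ge1$ we have $\Omega^nT=T\,dY\,\Omega^{n-1}T\cong T\otimes Y\otimes\Omega^{n-1}T$. Following [3], put $h(a\,dy\,\omega)=-a\,dy\,d\omega$, and $h=0$ on $T$. For $\eta\in\Omega^nT$ with $n\ge1$,
$$h(\eta\,da)=h(\eta)\,da,\qquad h(a\eta)=ah(\eta),\qquad h(\eta a)=h(\eta)a+(-1)^n\eta\,da.$$
Since $b(\eta\,da)=(-1)^n[\eta,a]$, we get $bh+hb=1$ in degrees at least two. In degree one,
$$(1-bh)(a\,dy\,a')=a'a\,dy.$$
So $1-bh$ is a projection onto $T\,dY$ with kernel $b\Omega^2T$. The side conditions hold because $h(T\,dY)=0$, $h^2=0$, and $h$ takes values in degrees at least two. Transposing gives (a) and (b). ∎

Take $C=\mathbf BV$, and write $(v_0;v_1,\dots,v_n)$ for the element of $X^1$ corresponding to $\pm(v_1,\dots,v_n)\otimes v_0$. Perturb Lemma 1 by $\partial+uB$. This leaves $i$ unchanged. Modulo $u$, the new projection is $p-p\partial h$ in form degrees at most two. Therefore, modulo $u$,
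$$p_\infty(\alpha\otimes\beta)=\pm(\beta;\alpha),\qquad p_\infty(\alpha\otimes\beta\otimes\gamma)=\pm(\beta\cdot\gamma;\alpha)\tag{3}$$
when $\beta$ and $\gamma$ are letters, the dot being the product of $V$. Both expressions vanish otherwise.

Let $\mathcal C(V)$ be the part of $X(\mathbf BV)$ of positive length. By Quillen [15], it is the usual two-column mixed complex of $V$. Its subcomplex $(X^1,\partial)$ is the Hochschild complex $C_\bullet(V)$. If $V$ is unital, the other column is contracted by inserting the unit, so $C_\bullet(V)\to(\mathcal C(V),b+\partial)$ is a quasi-isomorphism.

For $Z=X(\mathbf BV)$ or $\mathcal C(V)$, decomposed by length and weight, we use *three completions*:

- the supercomplex $\hat Z=\prod_\ell\bigoplus_dZ_{\ell,d}$ with differential $b+\partial+B$, as in [9];
- the span $Z^{II}\subset\hat Z$ of the elements homogeneous in total degree, with differential $b+\partial$;
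- the graded space $Z^{II}[[u]]$ with differential $b+\partial+uB$.

For $Z=\mathcal C(V)$ their homologies are denoted $HP(V)$, $HH^{II}(V)$ and $HC^{-,II}(V)$. The second is Hochschild homology of the second kind [14]. For an algebra in degree zero they are the ordinary periodic, Hochschild and negative cyclic homologies.

## 3 A strict model for the operations

The Alexander–Whitney product is associative but does not commute with $B$. We replace forms by natural operators on forms, for which the product is composition. Complexes of natural transformations were used in a similar way by Wahl [19]. We take them over the paracyclic category, so that the resulting complex has the same homology as the original one.

Let $\Lambda_\infty$ have objects $[n]$, $n\ge0$. A morphism $[n]\to[m]$ is a nondecreasing sequence of integers $(x_i)_{i\in\mathbb Z}$ with $x_{i+n+1}=x_i+m+1$, written $(x_0,\dots,x_n)$. A *paracocyclic space* $M$ is a functor from $\Lambda_\infty$ to vector spaces. Translation by a full period gives a natural automorphism $T$, and $M$ is cocyclic when $T=1$.

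The functor $M\mapsto N^nM$ is corepresented by
$$P_n=k\Lambda_\infty([n],-)\big/\langle x:\ x_i=x_{i+1}\text{ for some }0\le i<n\rangle .$$
Define
$$bx=\sum_{i=0}^n(-1)^i(x_0,\dots,\hat x_i,\dots,x_n),\qquad Bx=\sum_{j=0}^n(-1)^{n(j+1)}(x_j,\dots,x_{j+n+1}),$$
with $b=0$ on $P_0$. These maps induce operators $b,B$ on $NM$, which are the usual ones when $M$ is cocyclic. Part (a) of the next lemma is due to Getzler and Jones [6].

**Lemma 2.** *(a) On $P_\bullet$ we have $b^2=B^2=0$ and $bB+Bb=T-1$.*

*(b) The complex $(P_\bullet[m],b)$ is a resolution of $k$, and $P_n[m]=0$ for $n>m+1$.*

*Proof.* (a) Suppose $x_i=x_{i+1}$ for some $i\in\mathbb Z$. Then every term of $Bx$ is degenerate. This shows that $B$ is well defined. It also gives $B^2=0$, because each term $y$ of $Bx$ satisfies $y_{n+1}=y_{n+2}$.

Put $z_j=(-1)^{nj}(x_j,\dots,x_{j+n})$. The outer faces in $bBx$ contribute $\sum_j(z_{j+1}-z_j)=(T-1)x$. The inner faces and the terms of $Bbx$ are both indexed by an initial entry $x_j$ and an omitted residue $i\neq j$, with $0\le i,j\le n$. For $i>j$ their signs have exponents $n(j+1)+i-j$ and $i+(n-1)(j+1)$. For $i<j$ the exponents are $n(j+1)+i+n+1-j$ and $i+(n-1)j$. In both cases the terms cancel.

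(b) This is the oriented chain complex of the simplicial complex whose simplices are the subsets of $\mathbb Z$ of diameter at most $m+1$. That complex is built from the simplices $\{j,\dots,j+m+1\}$ by attaching them one at a time along a face. So it is contractible, of dimension $m+1$. ∎

For a cocyclic space $R$, let $\mathcal D^{m,n}(R)$ be the space of maps $N^nM\to N^m(R\otimes M)$ natural in the paracocyclic space $M$. By Yoneda's lemma,
$$\mathcal D^{m,n}(R)=N^m(R\otimes P_n).$$
Let $\mathcal D(R)$ be the graded space with $\prod_{m-n=c}\mathcal D^{m,n}(R)$ in form degree $c$. By Lemma 2(b), *it vanishes in form degrees below $-1$.*

Evaluation at $1\in Nk=k$ defines $\varepsilon:\mathcal D(R)\to NR$. The Alexander–Whitney product
$$x\smile y=d^{q+n}\cdots d^{q+1}x\otimes(d^0)^qy\qquad(x\in N^qR,\ y\in N^nM)$$
defines a map $\sigma:NR\to\mathcal D(R)$, $\sigma(x)=x\smile-$. It satisfies $\varepsilon\sigma=1$ and $[b,\sigma x]=\sigma bx$.

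**Proposition 3.** *The operators $[b,-]$ and $[B,-]$ make $\mathcal D(R)$ a mixed complex, and $\varepsilon$ is a morphism of mixed complexes. Composition gives strictly associative morphisms of mixed complexes*
$$\mathcal D(R)\otimes\mathcal D(R')\to\mathcal D(R\otimes R').$$
*The complex $(\ker\varepsilon,[b,-])$ has a contracting homotopy $\kappa$, natural in $R$, with $\kappa^2=0$.*

*Proof.* The anticommutator of $[b,-]$ and $[B,-]$ is $[T,-]$. It vanishes because $T$ acts on $R\otimes M$ as $1\otimes T$, and our transformations are natural with respect to $T:M\to M$. The map $\varepsilon$ commutes with the differentials because $b$ and $B$ vanish on $Nk$. The product of $D$ and $D'$ is the composite
$$NM\xrightarrow{D'}N(R'\otimes M)\xrightarrow{D}N(R\otimes R'\otimes M).$$
It is associative, and commutators are derivations of it.

Let $\bar P_\bullet$ be the kernel of $P_\bullet\to k$. The components of $\ker\varepsilon$ are $N^m(R\otimes\bar P_n)$. Its differential is $d=d'+d''$, where $d'$ comes from $\bar P_\bullet$ and $d''$ raises $m$ by one.

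Choose, once and for all, a contracting homotopy $s_m$ of each $\bar P_\bullet[m]$. Compose $1\otimes s_m$ with the natural Dold–Kan projection onto $N^m$, which commutes with $d'$. With the sign of the totalization, this gives an operator $s$ with $[d',s]=1$.

Hence $[d,s]=1+g$, where $g$ raises $m$ by one. On the product over $m$, the operator $1+g$ is invertible, and it commutes with $d$. So $\kappa_0=s(1+g)^{-1}$ is a contracting homotopy, and $\kappa=\kappa_0d\kappa_0$ is one of square zero. ∎

Now let $R=(\mathbf BV)^\natural=\bigoplus R_{\ell,d}$, decomposed by total length and weight, and put $\mathcal D_V=\bigoplus_{\ell,d}\mathcal D(R_{\ell,d})$. Lemma 1 and Proposition 3 give a contraction of $(\mathcal D_V,[b,-])$ onto $(X(\mathbf BV),b)$:
$$\iota=\sigma i,\qquad\pi=p\varepsilon,\qquad\chi=\kappa(1-\sigma\varepsilon)+\sigma h\varepsilon .$$
Perturb it by $t=\partial+u[B,-]$. The series are locally finite, since $\chi t$ lowers form degree. From $\varepsilon\chi=h\varepsilon$ we get
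$$\varepsilon\iota_\infty=i,\qquad\pi_\infty=p_\infty\varepsilon.\tag{4}$$
In particular, the perturbed differential on $X(\mathbf BV)[u]$ is $b+\partial+uB$.

A morphism of DG coalgebras $\mu:\mathbf BV\otimes\mathbf BV'\to\mathbf BV''$ thus gives a $k[u]$-bilinear chain map of $X$ complexes,
$$x\bullet y=p_\infty\,\mu\big(\iota_\infty(x)\,y\big).\tag{5}$$

**Lemma 4.** *There is a universal constant $c\in k$ such that*
$$x\bullet y=p_\infty\mu(x\smile y)\pm c\,u\,\mu(Bx\otimes By).$$

*Proof.* We have $\chi\partial\iota=\chi\iota\partial=0$ and $hBx=0$, and $\mathcal D_V$ vanishes below form degree $-1$. Therefore
$$\iota_\infty(x)=\sigma x-u\,\kappa(1-\sigma\varepsilon)[B,\sigma x].$$
The second term contributes to (5) only when $x$ and $y$ both have form degree one. It does so through a map $N^1R\otimes N^1M\to R^0\otimes M^0$ that is natural in the cocyclic spaces $R$ and $M$. The cyclic category has exactly one nondegenerate morphism $[1]\to[0]$, and it induces $B$. By Yoneda's lemma the map is a multiple of $B\otimes B$. ∎

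**Theorem 5.** *Let $V$ be a homotopy $G$ algebra.*

*(a) The complex $X(\mathbf BV)[u]$ is a natural deformation retract of the DG algebra $\mathcal D_V[u]$. It is a $k[u]$-linear $A_\infty$ algebra with product $\bullet$, and $\mathcal C(V)[u]$ is an ideal.*

*(b) If $V$ is admissible, then $X(\mathbf BV_0)[u]$ is an $A_\infty$ module with action $\bullet$, and $\mathcal C(V_0)[u]$ is a submodule. Both structures extend to the three completions, and the module operations are continuous in the module variable.*

*Proof.* Since $\mathbf BV$ is a DG bialgebra, $(\mathbf BV)^\natural$ is a cocyclic DG algebra. By Proposition 3, $\mathcal D_V[u]$ is a DG algebra. In the admissible case $\Omega(\mathbf BV_0)[u]$ is a DG module over it.

Apply homotopy transfer [12] to this algebra, or to its square-zero extension by the module. The $r$-ary operation is a signed sum over planar binary trees. Each tree carries the perturbed inclusion at its leaves, products at its vertices, the perturbed homotopy on its inner edges, and the perturbed projection at its root. By (4), the binary operation is (5). None of these maps turns positive length into length zero, so we obtain the stated ideal and submodule.

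It remains to prove convergence. Let $r\ge2$, and let the inputs have lengths $\ell_i$ and weights $d_i$. Their total form degree is at most $r$. Every homotopy lowers form degree and nothing raises it, so a nonzero term contains at most $r$ homotopies. Each occurrence of $\partial$ or $u$ is accompanied by a homotopy, so there are at most $r$ of these.

Follow the $i$-th input to the root. By (2), multiplication does not lower its length when it lies in the left factor. When it lies in the right factor, its length drops by at most the weight of the left factor. These left factors involve disjoint sets of inputs preceding the $i$-th. Each $\partial$ lowers one length, or raises one weight, by one. So the output length $\ell$ satisfies
$$\ell\ \ge\ \ell_i-(d_1+\dots+d_{i-1})-r\qquad(1\le i\le r).\tag{6}$$

Now take inputs in $\prod_\ell\bigoplus_d$ and fix the output length. Then (6) bounds $\ell_1$, which leaves finitely many values of $d_1$. This bounds $\ell_2$, and so on. Only finitely many components contribute, which gives both the extension at $u=1$ and the continuity.

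The same estimate, with a larger constant, holds termwise for a composite of two operations. Hence the $A_\infty$ identities persist. The coefficients of the powers of $u$ are homogeneous, so the other two completions are covered as well. ∎

**Proposition 6.** *Let $V$ be admissible and $\operatorname{char}k=0$. On periodic homology, $\bullet$ induces the two pairings of [9, Theorem 8]. In particular, the product of [9] is homotopy associative and is the binary term of an $A_\infty$ structure.*

*Proof.* Let $\sigma'$ be the mean of $\sigma$ and the section given by the Alexander–Whitney product with its factors interchanged. The three formulas for Puschnigg's map in [9, Sect. 3] are those of the mean of the two Alexander–Whitney maps. So its transpose is $x\otimes y\mapsto\sigma'(x)y$.

This transpose takes values in the complex $X^2$ of [9], a subcomplex of $(\Omega,b+\partial+B)$. In [9] it is followed by $\mu$ and by a deformation retraction onto $X$. On homology, the pairing of [9] is therefore $p_\infty\mu(\sigma'(x)y)$.

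Repeat our construction with $\sigma'$ in place of $\sigma$, obtaining $\iota'_\infty$ and $\bullet'$. By (4) we have $\pi_\infty\iota'_\infty=1$. Hence $\chi_\infty\iota'_\infty$ gives a homotopy between $\bullet'$ and $\bullet$, and it converges as in (6). By the proof of Lemma 4, $x\bullet'y$ differs from $p_\infty\mu(\sigma'(x)y)$ by a multiple of $\mu(Bx\otimes By)=Bx\bullet By$.

Let $\Gamma$ multiply each homogeneous component by its degree, and put $D=b+\partial+B$. Then $\Gamma D-D\Gamma=D-2B$. So $Bx=\frac12D\Gamma x$ for every cycle $x$. Thus $Bx\bullet By$ is a boundary when $x$ and $y$ are cycles, which proves the first assertion.

Over a field, chain maps that agree on homology are homotopic. Use such a homotopy as the quadratic term of an $A_\infty$ isomorphism with linear term the identity, and transport the structure of Theorem 5 along it. The new binary operation is the product of [9]. ∎

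## 4 The deformation complex and bivariant cyclic cohomology

We now show that the action of the deformation complex is an equivalence. It is convenient to allow two algebras.

Let $f:A\to E$ be a unital homomorphism of unital algebras, and put $W=s(A/k1)$. Let $V=\bar C(A,E)$ be the DG algebra of normalized Hochschild cochains, so that $sV_d=\operatorname{Hom}(W^{\otimes d},sE)$. Regard $f$ and the elements of $sV$ as maps $\mathbf BA\to sE$, and let $m$ be the suspended product of $E$. The components of the differential of $\mathbf BV$ are
$$\partial_1v=m(f\otimes v+v\otimes f)\Delta-(-1)^{|v|}v\partial,\qquad\partial_2(v,w)=m(v\otimes w)\Delta,\tag{7}$$
where $|v|$ is the degree in $sV$. Define a coalgebra map $\mu:\mathbf BV\otimes\mathbf BA\to\mathbf BE$ by
$$\mu\big((v_1,\dots,v_\ell)\otimes(a_1,\dots,a_n)\big)=\sum\pm(fa_1,\dots,v_1(a_{i_1+1},\dots),\dots,v_\ell(a_{i_\ell+1},\dots),\dots,fa_n).\tag{8}$$
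To see that $\mu$ is a chain map, project to $sE$. For $\ell=0$ the condition says that $f$ is multiplicative. For $\ell=1,2$ it is (7), and for $\ell>2$ both sides vanish. When $f=\mathrm{id}_A$, the algebra $V$ is an admissible homotopy $G$ algebra [5, 7], and $\mu$ is the action of Section 2.

**From now on, tensor products of cochains are completed.** That is, in $(\mathbf BV)^\natural$ we replace each summand $sV_{d_1}\otimes\dots\otimes sV_{d_\ell}$ by
$$\operatorname{Hom}\big(W^{\otimes(d_1+\dots+d_\ell)},(sE)^{\otimes\ell}\big).$$
This changes nothing when $A$ is finite dimensional.

**Lemma 7.** *The constructions and results of Sections 2 and 3 remain valid with these tensor products.*

*Proof.* Give each Hom space the topology of pointwise convergence, with discrete target. It is Hausdorff. The algebraic tensor product is dense in it, as one sees by restricting to finite dimensional subspaces of $W$.

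Consider the cocyclic operators, the maps of Lemma 1, and the terms of (1), (7) and (8). They are built from permutations, tensor products with fixed linear maps, and composition. These operations are defined on the Hom spaces and are separately continuous. Being normalized is a closed condition. So the structure maps extend, and their multilinear identities extend one variable at a time.

Section 3 uses only this structure and its decomposition by length and weight. ∎

Put $\rho(x)=x\bullet-$. The estimate (6) applies to (8) as well. We therefore have chain maps
$$\begin{aligned}
\rho&:\ \hat{\mathcal C}(V)\longrightarrow\operatorname{Hom}_{\rm cont}\big(\hat{\mathcal C}(A),\hat{\mathcal C}(E)\big),\\
\rho&:\ \mathcal C(V)^{II}[[u]]\longrightarrow\operatorname{Hom}\big(\mathcal C(A),\mathcal C(E)\big)[[u]],\\
\rho&:\ \mathcal C(V)^{II}\longrightarrow\operatorname{Hom}\big(\mathcal C(A),\mathcal C(E)\big).
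\end{aligned}\tag{9}$$
Here $u=1$ in the first line and $u=0$ in the last. Continuity refers to the filtration by length. The first target is the complex defining $HP^*(A,E)$ in [4], and we use it in every characteristic. The second defines $HC^*(A,E)$ [8]. The homology of the third is $\operatorname{Hom}_k(HH_*(A),HH_*(E))$.

We compare the two sides of (9) one weight at a time. Choose a complement $A'$ of $k1$ in $A$, so that $W=sA'$. Grade $\mathcal C(A)$ by *size*, the number of letters from $A'$, all other letters being $1$. By Lemma 4 and normalization of the cochains,
$$x\bullet y=0\quad\text{if the weight of $x$ exceeds the size of $y$.}\tag{10}$$

Let $C=T^cW$ with zero differential. For $d\ge1$, let $L_d=X(C)_d\subset\mathcal C(A)$ consist of the chains with $d$ letters, all in $A'$. Let $L_0$ be spanned by the Hochschild $0$-chain $1$. Put $L=\bigoplus_dL_d$.

**Lemma 8.** *There are a $k[[u]]$-linear differential on $L[[u]]$ and a homotopy equivalence $J:L[[u]]\to\mathcal C(A)[[u]]$, neither of which raises size. Modulo $u$, their size-preserving parts are $b$ and the inclusion. At $u=1$, $J$ is a continuous homotopy equivalence $\prod_dL_d\to\hat{\mathcal C}(A)$.*

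*Proof.* With the size-preserving part of $b+\partial$, the complex $\mathcal C(A)$ becomes $\mathcal C(A_0)$, where $A_0=k\oplus A'$ and $(A')^2=0$. The standard projection from $\mathcal C(A_0)$ to the normalized Hochschild complex of $A_0$ is a quasi-isomorphism. Its restriction to $L=k\oplus\mathcal C(A')$ is an isomorphism [11, Sect. 1.4].

So we can choose a size-preserving contraction of $\mathcal C(A_0)$ onto $(L,b)$. The rest of $b+\partial+uB$ lowers size or is divisible by $u$. The perturbation lemma now gives $J$ and the differential.

In each resulting operator, the coefficient of $u^q$ has degree $-2q$ up to a bounded error. It therefore raises length by $2q$ up to a bounded error. Hence these operators are defined and continuous at $u=1$. ∎

Let $\mathcal C(V)_d$ be the weight $d$ part of $\mathcal C(V)$, with differential $b+b'$. Set $u=0$ and restrict $\rho(x)$ to $L_d$. By (10), this gives a chain map
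$$\varphi:\mathcal C(V)_d\longrightarrow\operatorname{Hom}\big((L_d,b),\mathcal C(E)\big).$$

**Lemma 9.** *The map $\varphi$ is a quasi-isomorphism for every $d\ge0$.*

*Proof.* By Lemma 4, $\varphi(x)y=p_\infty\mu(x\smile y)$ modulo $u$. By (3), $\varphi$ maps $C_\bullet(V)_d$ into $\operatorname{Hom}(L_d,C_\bullet(E))$. Both $V$ and $E$ are unital, and the unit of $V$ has weight zero. So it suffices to treat this restriction.

Take $x=(v_0;v_1,\dots,v_n)$ and write $ix=\sum\alpha\otimes\beta$. By Lemma 1(a), the only term in which $\beta$ is a letter is $\pm(v_1,\dots,v_n)\otimes v_0$. The formulas below extend to completed tensors by continuity.

Suppose first that $d=0$, and let $y$ be the $0$-chain $1$. Then
$$\mu(x\smile y)=\sum\pm\alpha''\otimes\beta\otimes\mu(\alpha'\otimes(1)).$$
The last factor is a letter only when $\alpha'$ is empty. By (3), $\varphi(x)y=\pm x$, so the restriction is bijective.

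Now let $d\ge1$ and $y\in L_d$. Every letter of $y$ must be used as an argument of a cochain, so no letters $fa_i$ occur in (8). Write $y^{(1)}\otimes y^{(2)}\otimes\cdots$ for iterated coproducts. For $y\in X^0(C)$, we have $\mu(x\smile y)=\sum\pm\alpha(y')\otimes\beta(y'')$, and (3) gives
$$\varphi(x)y=\sum\pm\big(v_0(y^{(n+1)});\,v_1(y^{(1)}),\dots,v_n(y^{(n)})\big).\tag{11}$$
For $y=\sum\gamma\otimes\eta\in X^1(C)$, we have $\mu(x\smile y)=\sum\pm\alpha''(\gamma')\otimes\beta(\gamma'')\otimes\alpha'(\eta)$, and (3) gives
$$\varphi(x)y=\sum\pm\big(v_0(\gamma^{(n)})\,v_1(\eta);\,v_2(\gamma^{(1)}),\dots,v_n(\gamma^{(n-1)})\big).\tag{12}$$
This is zero when $n=0$.

We compare these formulas with a known quasi-isomorphism. Consider the bisimplicial space
$$Z_{p,q}=\operatorname{Hom}\big((C^{\otimes p+1})_d,E^{\otimes q+1}\big)=\bigoplus_{d_0+\dots+d_p=d}\operatorname{Hom}(W^{\otimes d},E^{\otimes q+1}).$$
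The product of $V$ is convolution. Hence $C_\bullet(V)_d$ is the chain complex of the diagonal of $Z$, up to a shift and a sign on each summand.

By the Eilenberg–Zilber theorem [20, Sect. 8.5], the Alexander–Whitney map
$$\operatorname{diag}Z\to\operatorname{Tot}Z,\qquad z\mapsto\sum_pd^h_{p+1}\cdots d^h_n(d^v_0)^pz,$$
is a quasi-isomorphism. By Lemma 1, so is restriction along $X(C)\subset C^\natural$. Their composite is a quasi-isomorphism
$$\psi:\operatorname{diag}Z\to\operatorname{Hom}(L_d,C_\bullet(E)).$$
Its components $p=0$ and $p=1$ are exactly (11) and (12), apart from signs. We show that the signs do not matter.

Let $S_0\subset S_1\subset Z$ consist of the summands with $d_1+\dots+d_p=0$ and with $d_1+\dots+d_p\le1$, respectively. They are bisimplicial subspaces, because no cosimplicial operator of $C^\natural$ lowers $d_1+\dots+d_p$.

The subspace $S_1$ consists of the maps factoring through a quotient of $C^\natural_d$. The normalization of that quotient is $C_d\oplus(C_{d-1}\otimes W)$, and the normalized quotient map is the projection of Lemma 1. So $S_1\to Z$ is a quasi-isomorphism on each row, and hence on diagonals. It suffices to consider $\varphi$ on $\operatorname{diag}S_1$, where $\psi$ is still a quasi-isomorphism.

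On $\operatorname{diag}S_0$, formula (12) vanishes, since $\eta$ is nonempty, and (11) has a single term. So both $\varphi$ and $\psi$ map $\operatorname{diag}S_0$ isomorphically onto the subcomplex $\operatorname{Hom}(X^0(C)_d,C_\bullet(E))$. They induce chain maps
$$\bar\varphi,\bar\psi:\operatorname{diag}(S_1/S_0)\to\operatorname{Hom}(X^1(C)_d,C_\bullet(E)),$$
and $\bar\psi$ is a quasi-isomorphism by the five lemma.

By (12), both maps vanish on every summand except $(d_0,\dots,d_n)=(d-1,1,0,\dots,0)$. On that summand each has a single term. Hence $\bar\varphi$ and $\bar\psi$ differ by one sign in each degree $n$, and $\bar\varphi$ is a quasi-isomorphism. A second application of the five lemma finishes the proof. ∎

We can now prove the main result.

**Theorem 10.** *Let $f:A\to E$ be a unital homomorphism of unital algebras over a field, and let $V=\bar C(A,E)$. The three maps (9) are homotopy equivalences. Thus*
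$$HP(V)\cong HP^*(A,E),\qquad HC^{-,II}(V)\cong HC^*(A,E),$$
$$HH^{II}(V)\cong\operatorname{Hom}_k\big(HH_*(A),HH_*(E)\big).$$
*For $f=\mathrm{id}_A$, they extend to $A_\infty$ quasi-isomorphisms onto the endomorphism DG algebras. In particular, the isomorphisms carry $\bullet$ to the composition product.*

*Proof.* The weight filtration of $\hat{\mathcal C}(V)$ is not complete, so Lemma 9 cannot simply be fed into a spectral sequence. Instead we construct one contracting homotopy that converges in all three completions.

By Lemma 8, we may replace $\rho(x)$ by $\rho(x)J$. The three mapping cones are then the three completions of $K=\bigoplus K_{\ell,d}$, where
$$K_{\ell,d}=s\,\mathcal C(V)_{\ell,d}\oplus\operatorname{Hom}(L_d,\mathcal C(E)_\ell).$$
In the periodic case this uses the identity
$$\operatorname{Hom}_{\rm cont}\Big(\prod_dL_d,\ \prod_\ell\mathcal C(E)_\ell\Big)=\prod_\ell\bigoplus_d\operatorname{Hom}(L_d,\mathcal C(E)_\ell).$$
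The degrees occurring in $K_{\ell,d}$ differ from $d-\ell$ by at most one.

Let $\mathcal O$ be the graded algebra of formal sums
$$g=\sum_{q,e\ge0}u^qg_{q,e},$$
where $g_{q,e}:K\to K$ raises $d$ by $e$ and has degree $|g|-2q$. Then $g_{q,e}$ changes $\ell$ by $e+2q-|g|$, with an error of at most two. A given output length therefore involves only finitely many $q$, $e$ and input lengths. It follows that $\mathcal O$ acts on $\hat K$ with $u=1$. It also acts on $K^{II}[[u]]$, and on $K^{II}$ with $u=0$.

By (10) and Lemma 8, the cone differential is an element $Q\in\mathcal O$ with $Q^2=0$. Its component $Q_{0,0}$ is the differential of the direct sum of the cones of the maps $\varphi$. By Lemma 9, there is an operator $\theta$ of degree $-1$, preserving $d$, with $[Q_{0,0},\theta]=1$.

Hence $[Q,\theta]=1+g$ with $g_{0,0}=0$. The geometric series for $(1+g)^{-1}$ is finite in each component $(q,e)$, so it defines an element of $\mathcal O$. This element commutes with $Q$. Therefore $\theta(1+g)^{-1}\in\mathcal O$ contracts all three cones.

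Finally, an $A_\infty$ module structure is the same as an $A_\infty$ morphism to the endomorphism DG algebra. For $f=\mathrm{id}_A$, Theorem 5 provides such a morphism with linear term $\rho$. ∎

The theorem also covers unnormalized cochains, and pairs of algebras with no given map between them. Let $A^+$ denote $A$ with a unit adjoined.

**Corollary 11.** *(a) For the unnormalized deformation complex $C(A,A)$ of a unital algebra, the action gives a split exact sequence of vector spaces*
$$0\to HP_*(A)\to HP(C(A,A))\to HP^*(A,A)\to0 .$$

*(b) For any algebra $A$ and any unital algebra $E$, the convolution DG algebra $U=\bigoplus_d\operatorname{Hom}((sA)^{\otimes d},E)$ satisfies*
$$HP(U)\cong HP^*(A,E)\oplus HP_*(E).$$

*Proof.* These are the algebras of normalized cochains for $A^+\to A$ and for $A^+\to k\to E$. The map $\mathcal C(A)\oplus\mathcal C(k)\to\mathcal C(A^+)$ is a quasi-isomorphism of mixed complexes [11, Sect. 1.4]. As in Lemma 8, it gives a continuous homotopy equivalence of periodic complexes. Now apply Theorem 10. In (a), restricting (8) from $\mathbf BA^+$ to $\mathbf BA$ gives the action of $C(A,A)$. ∎

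**Corollary 12.** *Let $A$ be a finite dimensional algebra with $r$ simple modules over an algebraically closed field of characteristic zero. With the product of [9], the ring $HP(\bar C(A,A))$ is the matrix algebra $M_r(k)$, in even degree. In particular, that product is not homotopy commutative in general.*

*Proof.* Bivariant periodic cyclic cohomology is invariant under nilpotent extensions and Morita equivalence [3, 4]. Hence $HP^*(A,A)\cong HP^*(k^r,k^r)=M_r(k)$. Apply Theorem 10 and Proposition 6. ∎

We close with two examples showing that neither completion can be omitted from Theorem 10.

First take $A=E=k\times k$. The inclusion $A\to V$ is a quasi-isomorphism, so the Hochschild homology of $V$ formed with direct sums has dimension two. But $HH^{II}(V)=M_2(k)$. The product over lengths is therefore essential, and $HH^{II}(V)$ is not an invariant of the quasi-isomorphism type of $V$.

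Next take $A=k\oplus A'$, with $A'$ infinite dimensional and $(A')^2=0$, and take $E=k$. The differential of $V$ vanishes, and $V_2$ is the space of bilinear forms on $A'$. Choose $g\in V_2$ such that $g+g^t$ has infinite rank. With algebraic tensor products this Hochschild $0$-cycle is not a boundary, because the elements of $[V_1,V_1]$ have finite rank. With completed tensor products it is a boundary, so it acts by zero on homology. Thus the last map in (9) would fail to be injective on homology without the completed tensor product.

## References

1. Z. Chen, *The Getzler–Gauss–Manin connection and Kontsevich–Soibelman operations on the periodic cyclic homology*, arXiv:2601.16437.
2. M. Crainic, *On the perturbation lemma, and deformations*, arXiv:math/0403266.
3. J. Cuntz and D. Quillen, *Cyclic homology and nonsingularity*, J. Amer. Math. Soc. 8 (1995).
4. J. Cuntz and D. Quillen, *Excision in bivariant periodic cyclic cohomology*, Invent. Math. 127 (1997).
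5. M. Gerstenhaber and A. Voronov, *Homotopy G-algebras and moduli space operad*, Internat. Math. Res. Notices (1995).
6. E. Getzler and J. D. S. Jones, *The cyclic homology of crossed product algebras*, J. Reine Angew. Math. 445 (1993).
7. E. Getzler and J. D. S. Jones, *Operads, homotopy algebra and iterated integrals for double loop spaces*, arXiv:hep-th/9403055.
8. J. D. S. Jones and C. Kassel, *Bivariant cyclic theory*, K-Theory 3 (1989).
9. M. Khalkhali, *Operations on cyclic homology, the X complex, and a conjecture of Deligne*, Comm. Math. Phys. 202 (1999).
10. M. Kontsevich and Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry I*, arXiv:math/0606241.
11. J.-L. Loday, *Cyclic Homology*, Springer, 1992.
12. M. Markl, *Transferring $A_\infty$ (strongly homotopy associative) structures*, arXiv:math/0401007.
13. R. Nest and B. Tsygan, *On the cohomology ring of an algebra*, arXiv:math/9803132.
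14. A. Polishchuk and L. Positselski, *Hochschild (co)homology of the second kind I*, arXiv:1010.0982.
15. D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS 68 (1988).
16. D. Shklyarov, *Hirzebruch–Riemann–Roch-type formula for DG algebras*, Proc. London Math. Soc. 106 (2013).
17. D. Tamarkin and B. Tsygan, *The ring of differential operators on forms in noncommutative calculus*, Proc. Sympos. Pure Math. 73 (2005).
18. B. Tsygan, *On the Gauss–Manin connection in cyclic homology*, arXiv:math/0701367.
19. N. Wahl, *Universal operations in Hochschild homology*, arXiv:1212.6498.
20. C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
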